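\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\NN}{\mathbb N}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Esc}{\mathrm{Esc}}
\newcommand{\Pos}{\mathrm{Pos}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tr}{tr}

\title{Stochastic Sandpile Model: critical window on the complete graph\\ and mean-field density on general graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the stationary Stochastic Sandpile Model with any instability threshold $k\geq2$. On the complete graph, we prove a local Gumbel limit theorem for the number of particles. We also obtain an asymptotic equivalent of every point probability above the critical window, and the order of the logarithm of the distribution function everywhere below it. We then determine exactly which sequences of finite graphs have limiting stationary density $(k-1)/2$: those on which a random walk from a uniform site is unlikely to return within two steps. This follows from two-sided bounds of optimal order, valid on every finite simple graph.
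\end{abstract}

\section{Introduction}

The Stochastic Sandpile Model (SSM) is an Abelian variant of Manna's model~\cite{Manna} of self-organized criticality~\cite{BTW}. A site holding at least $k$ particles topples, sending $k$ of them to independent random neighbours. The usual threshold is $k=2$. For this threshold, the conservative model on $\mathbb Z^d$ has a critical density in $(0,1)$~\cite{RS,ST,HHRR,CFT}, which is at least $1/2$ when $d=1$~\cite{PR}.

On a finite graph with a sink, one adds particles one at a time and stabilises after each addition. Campailla and Forien~\cite{CF} found an exact sampler for the stationary distribution of this chain, following Levine and Liang~\cite{LL}. For $k=2$ on the complete graph with $N$ vertices, they proved that the stationary density is within $\varepsilon$ of $1/2$ with probability at least $1-e^{-c(\varepsilon)N}$. They left the critical window open. They also conjectured that, for general $k$, each of the $k$ heights has limiting frequency $1/k$, so that the density tends to $(k-1)/2$~\cite[Section 3]{CF}.

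More is known for Activated Random Walks (ARW) on the complete graph. J\'arai, M\"onch and Taggi~\cite{JMT} found a shift of order $\sqrt{N\log N}$ in the number of particles. Junge, Kaufman and Meisel~\cite{JKM} proved convergence in law to the Gumbel distribution, together with the asymptotics of the variance, and predicted a Gumbel limit for the SSM.

We settle these questions for every $k$. Theorem~\ref{thm:window} gives the Gumbel law in a local form which remains sharp all the way to the full configuration. Theorem~\ref{thm:below} treats the whole range below the window. Theorem~\ref{thm:graphs} removes the assumption that the graph is complete. It yields a necessary and sufficient condition for the conclusion of~\cite{CF}, and the optimal constant $c(\varepsilon)$.

\section{Definitions and main results}

\subsection{The driven-dissipative chain with threshold $k$}

Let $G=(V\cup\{s\},E)$ be a finite connected graph with sink $s$ and $n=|V|$ sites. Two sites share at most one edge, and a site has at most one loop. Multiple edges to the sink are allowed. Let $d_x$ be the degree of $x$, a loop counting once, and let $P_{xy}=\one(x\sim y)/d_x$ for $x,y\in V$.

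Fix $k\geq2$. A toppling sends $k$ particles along independent uniform edges, and particles reaching $s$ are lost. The driven-dissipative chain on $\Sigma=\{0,\dots,k-1\}^V$ adds a particle at a uniform vertex of $V\cup\{s\}$ and stabilises. Stabilisation ends almost surely, and its outcome does not depend on the order of the moves~\cite{RS}. The full configuration is accessible from every state, so there is a unique stationary distribution $\pi_G$.

We write $|\eta|=\sum_x\eta(x)$ and let $n_i(\eta)$ be the number of sites of height $i$. Let $\nu$ be the uniform measure on $\Sigma$, and put
\[
\mu=\frac{k-1}2,\qquad \sigma^2=\frac{k^2-1}{12},\qquad p_n(m)=\nu(|\eta|=m),\qquad \nu_m=\nu(\,\cdot\mid|\eta|=m).
\]

\subsection{The number of particles on the complete graph}

As in~\cite{CF}, let $G_N$ be the complete graph with loops on $N$ vertices, one of which is the sink. Thus $n=N-1$. Let $\pi_N=\pi_{G_N}$, let $X_N$ have the law of $|\eta|$ under $\pi_N$, and let $F(m)=\PP(X_N\leq m)$. Define
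\[
a_N=\mu N+\sigma\sqrt{N\log\frac{\mu^2N}{2\pi\sigma^2}},\qquad b_N=\sigma\sqrt{\frac N{\log N}},
\]
\[
\gamma(m)=\frac{m-a_N}{b_N},\qquad z(m)=\frac{m-\mu n}{\sigma\sqrt n},\qquad h(m)=n\big(p_n(m)-p_{n-1}(m)\big).
\]

\begin{theorem}\label{thm:window}
Fix $k\geq2$ and $K>0$. As $N\to\infty$, uniformly over the integers $m$ with $a_N-Kb_N\leq m\leq(k-1)n$,
\begin{equation}\label{eq:local}
\PP(X_N=m)=(1+o(1))\,h(m)\exp\big(-e^{-\gamma(m)}\big),
\end{equation}
and the total variation distance between $\pi_N(\,\cdot\mid|\eta|=m)$ and $\nu_m$ tends to $0$. Uniformly for $|\gamma(m)|\leq K$,
\[
b_N\,\PP(X_N=m)=\exp\big(-\gamma(m)-e^{-\gamma(m)}\big)+o(1).
\]
The variable $(X_N-a_N)/b_N$ converges to the standard Gumbel distribution, in law and with all its moments.
\end{theorem}

For $k=2$ we have $h(m)=(2m-n)2^{-n}\binom nm$. The window is then centred at $\frac N2+\frac12\sqrt{N\log(N/2\pi)}$, and $\Var X_N\sim\pi^2N/(24\log N)$.

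In the next statement, $\asymp$ denotes equality up to positive factors depending only on $k$.

\begin{theorem}\label{thm:below}
Fix $k\geq2$. For $N$ large and every integer $0\leq m\leq a_N$, writing $z=z(m)$,
\begin{equation}\label{eq:below}
-\log F(m)\asymp
\begin{cases}
\sqrt N\,e^{-z^2/2}&\text{if }z\geq0,\\
\sqrt N\,(1+|z|)\log(2+|z|)&\text{if }z\leq0.
\end{cases}
\end{equation}
Moreover:
\begin{enumerate}
\item[(i)] Uniformly for $0\leq m\leq\mu n$, we have $-\log F(m)=(\mu n-m)\log N+O(N)$.
\item[(ii)] If $k=2$ then, uniformly for $0\leq m\leq a_N$,
\[
-\log F(m)=(1+o(1))\sum_{j=m}^n\log(1+\lambda_j).
\]
Here $\lambda_j$ is the least eigenvalue of the symmetric tridiagonal matrix indexed by $\{0,\dots,j\}$ with diagonal entries $n$ and $(i,i+1)$ entry $-\sqrt{(i+1)(n-i)}$.
\end{enumerate}
\end{theorem}

In particular, a density below $\mu-\varepsilon$ has the superexponentially small probability $N^{-\varepsilon N}e^{O(N)}$.

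\subsection{Stationary density on general graphs}

Let $\rho(G)$ be the mean of $|\eta|/n$ under $\pi_G$, and let
\[
\kappa(G)=\frac1n\Big(\sum_xP_{xx}+\sum_{x\neq y}P_{xy}P_{yx}\Big).
\]
This is the probability that a walk started at a uniform site, and killed at $s$, returns within two steps. For $0<\varepsilon<\mu$, let
\[
I(\varepsilon)=\sup_{\theta}\Big\{\theta(\mu+\varepsilon)-\log\Big(\frac1k\sum_{i=0}^{k-1}e^{\theta i}\Big)\Big\}.
\]

\begin{theorem}\label{thm:graphs}
There is a universal constant $C$ with the following property. For every $G$ and every $k\geq2$, with $\kappa=\kappa(G)$ and $\tilde\kappa=\kappa\log(2/\kappa)$ (equal to $0$ if $\kappa=0$),
\begin{equation}\label{eq:density}
\frac{\kappa}{4k^3}\leq\rho(G)-\frac{k-1}2\leq Ck\sqrt{\tilde\kappa}.
\end{equation}
Furthermore, for $0<\varepsilon<\mu$ and $0\leq i<k$,
\begin{gather}
\nu\big(|\eta|\geq(\mu+\varepsilon)n\big)\leq\pi_G\big(\big||\eta|-\mu n\big|\geq\varepsilon n\big)\leq2e^{-n(I(\varepsilon)-C\tilde\kappa)},\label{eq:tails}\\
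\pi_G\big(|n_i(\eta)-n/k|\geq\varepsilon n\big)\leq2e^{-n(2\varepsilon^2-C\tilde\kappa)}.\label{eq:profile}
\end{gather}
\end{theorem}

Together with Cram\'er's theorem for $\nu$, this gives the following characterisation.

\begin{corollary}\label{cor}
Fix $k\geq2$. Along any sequence of graphs with $n\to\infty$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\kappa(G)\to0$;
\item[(b)] $\rho(G)\to(k-1)/2$;
\item[(c)] $\pi_G\big(\big||\eta|-\mu n\big|\geq\varepsilon n\big)=e^{-n(I(\varepsilon)+o(1))}$ for every $\varepsilon\in(0,\mu)$.
\end{enumerate}
\end{corollary}

Since $\kappa(G)\leq2/\min_xd_x$, these conditions hold whenever the minimal degree diverges, wherever the sink is. For $G_N$, inequality~\eqref{eq:profile} proves the conjecture of~\cite[Section 3.1]{CF}, and (c) gives the optimal rate in~\cite[Theorem 2.1]{CF}.

\subsection{Outline of the paper}

Section~\ref{sec:graphs} proves Theorem~\ref{thm:graphs} by comparing $\pi_G$ with $\nu$. In Section~\ref{sec:micro} we reverse time in the stabilisation on $G_N$. Both $\pi_N(\eta)$ and $F(m)$ then become survival probabilities of the same walk, started from $\eta$ and from $\nu$ respectively. Since the walk forgets its starting point, this leads to the approximate equation $F(m)-F(m-1)\approx h(m)F(m)$, which we prove and solve in Section~\ref{sec:window}. Section~\ref{sec:below} estimates $F$ below the window through Dirichlet eigenvalues. Two computations about $\nu$ are left to the Appendix.

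\section{Comments and perspectives}

\subsection{Optimality of the density bounds}

For fixed $k$, both sides of~\eqref{eq:density} have the right order in $\kappa$. On $G_N$ we have $\kappa\sim2/N$, and Theorem~\ref{thm:window} gives $\rho-\mu\sim\sigma\sqrt{(\log N)/N}$. For the lower bound, join every site to the sink and add a single edge between two sites. Then $\kappa=1/(2n)$. The other $n-2$ heights are uniform, so $\rho-\mu\leq k/n$.

\subsection{Origin of the methods}

The exact sampler and the description by active and sleeping particles come from~\cite{CF}. The link with the Ehrenfest urn appears in~\cite{FM}. The picture of a stationary urn meeting a decreasing boundary is the starting point of~\cite{JKM}, where the Gumbel law is obtained by Poisson clumping. We use instead the classical duality between ladder epochs and reversed walks~\cite[Chapter XII]{Feller}. It does not require reversibility, which fails for $k\geq3$.

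The vectors $u^B$ in Section~\ref{sec:excess} adapt the weak stabilisation of Stauffer and Taggi~\cite{StT}, also used for the mean-field limit of ARW in~\cite{JKM0}. Inequality~\eqref{eq:cubic} is a version with a sink of a bound of Lyons and Oveis Gharan~\cite{LOG}.

\subsection{What remains open}

For $k\geq3$, we identify the leading constant in~\eqref{eq:below} only inside the window and for $\mu n-m\gg N/\log N$. We prove no limit law for the fluctuations on graphs other than $G_N$.

\section{Proof of Theorem \ref{thm:graphs}: general graphs}\label{sec:graphs}

Let $\Delta=-\log\det(\Id-P)$ and $\delta_x=\pi_G(\eta(x)=k-1)-1/k$. The theorem follows from three lemmas.

\begin{lemma}\label{lem:compare}
The measure $\pi_G$ stochastically dominates $\nu$, and $\pi_G(\eta)\leq e^\Delta\nu(\eta)$ for every $\eta\in\Sigma$.
\end{lemma}

\begin{lemma}\label{lem:det}
We have $\Delta\leq Cn\tilde\kappa$ for a universal constant $C$.
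\end{lemma}

\begin{lemma}\label{lem:excess}
We have $\sum_x\delta_x\geq n\kappa/(4k^3)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:graphs}]
The first two lemmas, with the Chernoff and Hoeffding bounds for $\nu$, give~\eqref{eq:tails} and~\eqref{eq:profile}. By Jensen's inequality and Hoeffding's lemma,
\[
\theta n(\rho(G)-\mu)\leq\Delta+\theta^2k^2n/8\qquad\text{for all }\theta>0.
\]
Optimising in $\theta$ gives the upper bound in~\eqref{eq:density}. By domination, $\pi_G(\eta(x)\geq i)\geq\nu(\eta(x)\geq i)$ for all $i$, and the difference is $\delta_x$ when $i=k-1$. So the mean of $\eta(x)$ is at least $\mu+\delta_x$, and Lemma~\ref{lem:excess} gives the lower bound.
\end{proof}

\subsection{Least action and exact sampling}

Give each site an infinite stack of independent uniform jump instructions. For $u\in\NN^V$, the instructions \emph{up to} $u$ are the first $u(y)$ instructions at each site $y$. Let $A(u)(x)$ be the number of them that point to $x$, and let
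\[
H(u)=(k-1)\one+A(u)-u.
\]
Call $u$ \emph{admissible} if $A(u)\leq u$. Since $A$ is nondecreasing, the minimum of two admissible vectors is admissible. All congruences below are modulo $k$.

We use two forms of the least action principle. Let $b\in\NN^V$.
\begin{enumerate}
\item[(L1)] If $H(v)+b\geq0$, stabilising $H(v)+b$ with the instructions beyond $v$ gives $H(u)+b$, where $u$ is the least element of $v+k\NN^V$ such that $A(u)+b\leq u$.
\item[(L2)] There is a least $w\in\NN^V$ with $A(w)+b\leq w$, and it satisfies $A(w)+b=w$. Hence $A(w+v)+b-(w+v)=A'(v)-v$ for all $v\in\NN^V$, where $A'$ is defined by the instructions beyond $w$.
\end{enumerate}
To check (L1), take any $u\in v+k\NN^V$ with $A(u)+b\leq u$, and suppose that the current instruction count $u'$ is at most $u$. A site with $u'(x)=u(x)$ is stable, and any other site has $u'(x)\leq u(x)-k$. So the count never exceeds $u$. The final count itself satisfies the inequality. For (L2), apply the same argument to the particles of $b$, walking one after another to the sink.

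The event $\{w=v\}$ depends only on the instructions up to $v$. So, given $w$ and the instructions up to $w$, those beyond $w$ have the original law. We call them \emph{fresh}. The same applies to the other least vectors below.

For $r\in\Sigma$, let $u_r$ be the least admissible vector congruent to $r$, and let $\eta_r=H(u_r)$. By (L1) with $v=r$ and $b=0$, the vector $u_r$ exists and $\eta_r\in\Sigma$. The exact sampling theorem of~\cite{CF} reads:
\begin{equation}\label{eq:sampling}
\text{if $r$ is uniform and independent of the instructions, then $\eta_r$ has law $\pi_G$.}
\end{equation}
Here is the argument for general $k$. Stabilising $\eta_r+\one_x$ with the fresh instructions beyond $u_r$ gives $H(u)+\one_x$, where $u$ is the least vector congruent to $r$ with $A(u)+\one_x\leq u$. By (L2), this is the configuration built from $(r-w,A')$ in the way that $\eta_r$ is built from $(r,A)$. The two pairs have the same law, with $r-w$ read modulo $k$. So the law of $\eta_r$ is stationary.

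\subsection{Proof of Lemma \ref{lem:compare}: comparison with the uniform measure}

Fix the instructions, and let $[\,\cdot\,]$ denote the residue in $\{0,\dots,k-1\}$. For $r\in\Sigma$, consider the real polynomial
\[
f_r(t)=\prod_{x\in V}\prod_{i=1}^{\eta_r(x)}\big(t_x-[r(x)+i]\big).
\]
Then $f_r(r)\neq0$. Suppose that $f_r(r')\neq0$ for some $r'\in\Sigma\setminus\{r\}$. Then $r'\equiv r-v$ for some nonzero $v$ with
\[
0\leq v\leq(k-1)\one-\eta_r=u_r-A(u_r).
\]
As $u_r-v\geq A(u_r)\geq A(u_r-v)$, the vector $u_r-v$ is admissible. Hence $|u_{r'}|<|u_r|$.

If we order $\Sigma$ by the value of $|u_r|$, the matrix $(f_r(r'))$ is therefore triangular with nonzero diagonal. So the polynomials $f_r$ are linearly independent. Let $\mathcal D\subset\Sigma$ be a decreasing set. If $\eta_r\in\mathcal D$, then $f_r$ lies in the span of the monomials $t^\beta$ with $\beta\in\mathcal D$. Thus $\#\{r:\eta_r\in\mathcal D\}\leq\#\mathcal D$. Averaging over the instructions and using~\eqref{eq:sampling}, we get $\pi_G(\mathcal D)\leq\nu(\mathcal D)$.

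For the second claim, let $b=(k-1)\one-\eta$. A union bound over the value of $u_r$, followed by (L2), gives
\[
\pi_G(\eta)\leq k^{-n}\,\EE\,\#\{u:A(u)+b=u\}=k^{-n}\sum_{v\in\NN^V}\PP(A(v)=v).
\]
The probability $\PP(A(v)=v)$ is the coefficient of $t^v$ in $\prod_x(\sum_yP_{xy}t_y)^{v(x)}$. MacMahon's master theorem~\cite{MacMahon} states that the sum of these coefficients, weighted by $\theta^{|v|}$, is $1/\det(\Id-\theta P)$. The spectral radius of $P$ is less than $1$, so we may take $\theta=1$. \qed

\subsection{Proof of Lemma \ref{lem:det}: the determinant}

The matrix $P$ is self-adjoint for $\langle f,g\rangle=\sum_xd_xf(x)g(x)$. Let $1>\beta_1\geq\dots\geq\beta_n>-1$ be its eigenvalues, with orthonormal eigenfunctions $f_1,\dots,f_n$. We first show that
\begin{equation}\label{eq:cubic}
1-\beta_i\geq\frac{i^3}{128e^2n^3}\qquad\text{whenever }\beta_i>\tfrac12.
\end{equation}
Let $K=16n/i$ and $B=\{x:d_x>K\}$. Since $(P^2)_{xx}=\sum_j\beta_j^2d_xf_j(x)^2$ and $P_{xy}\leq1/d_x$,
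\[
\sum_{j\leq i}\sum_{x\in B}d_xf_j(x)^2\leq4\sum_{x\in B}\sum_yP_{xy}P_{yx}\leq\frac{4n}K=\frac i4.
\]
On the span of $f_1,\dots,f_i$, the form $\sum_{x\in B}d_xf(x)^2$ thus has at most $i/2$ eigenvalues above $1/2$. So $\langle f,f\rangle\leq2K\sum_xf(x)^2$ on a subspace of dimension $\ell\geq i/2$. On this subspace, with $f(s)=0$,
\[
\sum_{\{x,y\}\in E}(f(x)-f(y))^2=\langle f,(\Id-P)f\rangle\leq2K(1-\beta_i)\sum_xf(x)^2.
\]
Let $\alpha_1\leq\dots\leq\alpha_n$ be the eigenvalues of the combinatorial Laplacian of a spanning tree of $G$, with the row and column of $s$ removed. The min-max principle gives $\alpha_\ell\leq2K(1-\beta_i)$.

By the matrix-tree theorem, $\alpha_1\cdots\alpha_n=1$. Each principal minor of order $n-\ell$ counts certain subforests of the tree with $n-\ell$ edges, so it is at most $\binom n\ell$. The sum of these minors is the elementary symmetric function of degree $n-\ell$ in the $\alpha_j$. Therefore
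\[
\alpha_\ell^{-\ell}\leq(\alpha_1\cdots\alpha_\ell)^{-1}=\alpha_{\ell+1}\cdots\alpha_n\leq\binom n\ell^2\leq\Big(\frac{en}\ell\Big)^{2\ell},
\]
and~\eqref{eq:cubic} follows.

Both $\tr P$ and $\tr P^2$ are at most $n\kappa$. In particular, the number $J$ of eigenvalues above $1/2$ is at most $\min(n,4n\kappa)$. Using $-\log(1-\beta)\leq\beta+\beta^2$ for $\beta\leq1/2$, we obtain
\[
\Delta\leq2n\kappa+\sum_{i\leq J}\log\frac{128e^2n^3}{i^3}\leq2n\kappa+J\log(128e^2)+3J\log\frac{en}J\leq Cn\tilde\kappa.
\]
This proves the lemma. \qed

\subsection{Proof of Lemma \ref{lem:excess}: quick returns raise the density}\label{sec:excess}

Let $r$ be uniform. For $B\subset V$, let $u^B$ be the least admissible vector congruent to $r$ outside $B$. If $u$ is admissible and $H(u)(x)<k-1$, then $u-\one_x$ is admissible. Hence $H(u^B)=k-1$ on $B$. Given $u^B$ and the instructions up to it, $r|_B$ is still uniform and the remaining instructions are fresh.

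Freeze the instructions and the values of $r$ outside $x$. The choice $r(x)\equiv u^{\{x\}}(x)$ gives $\eta_r(x)=k-1$. Let $E_x$ be the event that at least two of the $k$ choices of $r(x)$ do so. By~\eqref{eq:sampling}, $\PP(E_x)\leq k\delta_x$. If the first instruction at $x$ beyond $u^{\{x\}}$ is a loop, then $u^{\{x\}}+\one_x$ is the least admissible vector in its congruence class, and $E_x$ holds. Thus
\begin{equation}\label{eq:loop}
P_{xx}\leq\PP(E_x)\leq k\delta_x.
\end{equation}

Now let $x\neq y$ be neighbours, and put $v=u^{\{x,y\}}$ and $\mathbf e=\one_x+\one_y$. Let $q$ be the conditional probability that $\eta_r(x)=\eta_r(y)=k-1$ given $r\equiv v+(k-1)\mathbf e$. The event $r\equiv v$ always produces these two heights. Moreover, by domination, $\pi_G(\eta(x)<k-1,\ \eta(y)<k-1)\leq(1-1/k)^2$. Inclusion-exclusion then gives
\begin{equation}\label{eq:q}
k^{-2}(1+q)\leq\pi_G\big(\eta(x)=\eta(y)=k-1\big)\leq k^{-2}+\delta_x+\delta_y.
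\end{equation}

Let $S_{xy}=S_{yx}$ be the event that $r\equiv v$ and that the first instructions beyond $v$ at $x$ and at $y$ point to each other. Its probability is $k^{-2}P_{xy}P_{yx}$. On this event, $u_r=v$ and $H(v+\mathbf e)=H(v)$. For fixed $x$ the events $S_{xy}$ are disjoint, because $y$ is the target of the first instruction at $x$ beyond $u_r$.

On $S_{xy}$, let $u'$ be the least admissible vector in $v+k\mathbf e+k\NN^V$. By (L1), $H(u')$ is obtained from $H(v)$ by sending $k-1$ particles from each of $x$ and $y$ and stabilising, with fresh instructions. This is also how $\eta_r$ is obtained when $r\equiv v+(k-1)\mathbf e$. Neither conditioning changes the law of $H(v)$. So, given $S_{xy}$, we have $H(u')(x)=H(u')(y)=k-1$ with probability $q$.

We claim that $S_{xy}\cap\{H(u')(x)<k-1\}\subset E_x$. Let $u''$ be the least admissible vector that is at least $v+\mathbf e$ and congruent to $r$ outside $x$. Then $H(u'')(x)=k-1$: this follows from monotonicity of $A$ if $u''(x)=v(x)+1$, and from minimality otherwise. So $u''\neq u'$, which forces $u''(x)\not\equiv r(x)$.

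Let $r''$ be the residue of $u''$. We have $u_{r''}\geq v$ and $u_{r''}(x)>v(x)$. The instruction from $x$ to $y$ is therefore counted in $A(u_{r''})$, and admissibility forces $u_{r''}(y)>v(y)$. Hence $u_{r''}=u''$. Both $r$ and $r''$ give height $k-1$ at $x$, which proves the claim.

The same holds with $y$ in place of $x$. By~\eqref{eq:q},
\[
\PP(S_{xy}\cap E_x)+\PP(S_{xy}\cap E_y)\geq k^{-2}P_{xy}P_{yx}(1-q)\geq P_{xy}P_{yx}\big(k^{-2}-\delta_x-\delta_y\big).
\]
Summing over ordered pairs yields
\[
2k\sum_x\delta_x\geq k^{-2}\sum_{x\neq y}P_{xy}P_{yx}-2\sum_x\delta_x.
\]
With~\eqref{eq:loop}, we conclude that $n\kappa\leq(2k^3+2k^2+k)\sum_x\delta_x\leq4k^3\sum_x\delta_x$. \qed

\section{The microscopic chain and its time reversal}\label{sec:micro}

From now on $G=G_N$ and $N$ is large. The positive constants $c,C$ may depend on $k$ and may change from line to line.

On $G_N$ the destination of a jump does not depend on its origin. We may therefore set aside the particles released by topplings, call them \emph{active}, and move them one at a time. The other particles are \emph{sleeping} and form a configuration $\zeta\in\Sigma$. A jump to $x$ adds $1$ to $\zeta(x)$ modulo $k$. When $\zeta(x)$ returns to $0$, the $k$ particles at $x$ become active.

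Attach a rate-one Poisson clock to each of the $N$ vertices, and read the successive destinations from the rings. Let $\Pi_t$ count the rings of the sink. The coordinates of $\zeta_t$ then increase by $1$ modulo $k$, independently and at rate one.

The sampler~\eqref{eq:sampling} starts from $\zeta_0=(k-1)\one-r$, which has law $\nu$, and from $|r|$ active particles. Adding one more active particle at the end performs a step of the stationary chain. Since $|\zeta_t|+\Pi_t$ increases by at most one at each ring,
\begin{equation}\label{eq:hit}
\zeta_\tau\text{ has law }\pi_N,\qquad\text{where }\tau=\inf\{t:|\zeta_t|+\Pi_t=M\},\quad M=(k-1)n+1.
\end{equation}

Let $(\xi_t)$ be the reversed walk, in which a ring at $x$ \emph{subtracts} $1$ from $\xi_t(x)$ modulo $k$. We write $\PP_\eta$ or $\PP_\nu$ according to its initial law. Put
\[
R_t=|\xi_0|-|\xi_t|+\Pi_t,\qquad\Esc=\{R_t>0\text{ from the first ring onwards}\}.
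\]

\begin{lemma}\label{lem:dual}
For every $\eta\in\Sigma$ and every integer $m\geq0$,
\[
\pi_N(\eta)=Nk^{-n}\,\PP_\eta(\Esc),\qquad F(m)=\PP_\nu\big(|\xi_t|\leq m+\Pi_t\text{ for all }t\geq0\big).
\]
\end{lemma}

\begin{proof}
For the first identity, index time by the number of rings, and let $\ell=M-|\eta|\geq1$. A forward path of $t$ steps has probability $k^{-n}N^{-t}$. Reading such paths backwards, we get from~\eqref{eq:hit}
\[
\pi_N(\eta)=k^{-n}\sum_{t\geq1}\PP_\eta\big(\Pi_t=\ell,\ R_i>0\text{ for }1\leq i\leq t\big).
\]
Once $\Pi_i\geq\ell$, we have $R_i\geq M-|\xi_i|\geq1$. So the event in the sum is $\Esc\cap\{\Pi_t=\ell\}$, and $\Esc$ is decided when $\Pi$ reaches $\ell$. From then on, $\Pi$ spends $N$ steps at $\ell$ on average. This gives the first identity.

For the second, we may assume $m<M$. In continuous time, let $T$ be the time of ring number $M-m$ of the sink. Since $|\zeta_\tau|=M-\Pi_\tau$, we have $|\zeta_\tau|\leq m$ if and only if $|\zeta_t|\leq M-1-\Pi_t$ for all $t<T$. This bound takes the values $M-1,\dots,m$ during successive i.i.d.\ exponential periods, which are independent of the stationary process $\zeta$. Reversing $[0,T]$ turns the condition into $|\xi_t|\leq m+\Pi_t$ for $t<T$. For $t\geq T$ this inequality is automatic.
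\end{proof}

To control the drift of $R$, define for $0\leq j\leq k$
\[
D_j(\eta)=jn-k\,\#\{x:\eta(x)<j\}.
\]
This is the mass lost when every height is decreased by $j$ modulo $k$. Thus $D_0=D_k=0$ and
\begin{equation}\label{eq:sumD}
\frac1k\sum_{j=1}^{k-1}D_j(\eta)=|\eta|-\mu n.
\end{equation}
We write $D=(D_1,\dots,D_{k-1})$.

\begin{lemma}\label{lem:max}
There is a matrix $B$, depending only on $k$, such that $\EE_\eta D(\xi_t)=e^{tB}D(\eta)$. For $0\leq t_1\leq t_2\leq t_1+1$ and $y>0$,
\[
\PP_\eta\Big(\sup_{t_1\leq t\leq t_2}\|D(\xi_t)-\EE_\eta D(\xi_t)\|_\infty\geq y\Big)\leq C\exp\Big(-\frac{cy^2}{n\min(1,t_2)+y}\Big).
\]
The same bound holds for the walk started from $\nu$, with $\min(1,t_2)$ replaced by $1$.
\end{lemma}

\begin{proof}
We have $D_j(\eta)=\sum_xg_j(\eta(x))$ with $g_j(i)=i-[i-j]$, and $g_j([i-1])=g_{j+1}(i)-g_1(i)$. So the generator maps $D$ to $BD$ for a fixed matrix $B$. Hence $e^{(t_2-t)B}(D(\xi_t)-\EE D(\xi_t))$ is a martingale on $[t_1,t_2]$. Its final value is a sum of $n$ independent, centred, bounded vectors. Their variances are $O(\min(1,t_2))$ under $\PP_\eta$ and $O(1)$ under $\PP_\nu$. Apply Doob's inequality to exponentials of each coordinate, with Bernstein's bound on the exponential moments.
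\end{proof}

\section{Proof of Theorem \ref{thm:window}: the critical window}\label{sec:window}

Let $\Lambda(\eta)=\max\big(\|D(\eta)\|_\infty,\sqrt{n\log n}\big)$ and $L=\lceil2\log^2n\rceil$. The main step is the following estimate on single configurations.

\begin{lemma}\label{lem:escape}
For every $\eta\in\Sigma$ we have $k^n\pi_N(\eta)\leq2\Lambda(\eta)$. For each fixed $c_0>0$, uniformly over the $\eta$ with $\min_{0<j<k}D_j(\eta)\geq c_0\Lambda(\eta)$,
\begin{equation}\label{eq:escape}
F(|\eta|-1)-o(1)\leq\frac{k^n\pi_N(\eta)}{D_1(\eta)}\leq F(|\eta|+L)+o(1).
\end{equation}
\end{lemma}

We also need two facts about the uniform measure, proved in the Appendix. Let $\bar D_j=\nu_m(D_j)$ and $\bar h(m)=\sum_{j>m}h(j)$.

\begin{lemma}\label{lem:level}
If $\mu n+k\leq m\leq(k-1)n$ and $0<j<k$, then
\[
\frac{m-\mu n}k\leq\bar D_j\leq k(m-\mu n),\qquad\Var_{\nu_m}D_j\leq k^2n,\qquad h(m)=\bar D_1\,p_n(m).
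\]
\end{lemma}

\begin{lemma}\label{lem:h}
Fix $K>0$ and write $\gamma=\gamma(m)$. Uniformly for $|\gamma|\leq K$, we have $h(m)\sim e^{-\gamma}/b_N$. Uniformly for $\gamma\geq-K$, we have $h(m)=O(1/b_N)$, $\bar h(m)=e^{-\gamma}+o(1)$ and $\bar h(m)=O(e^{-\gamma/2})$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:window}]
All estimates are uniform over the stated range of $m$. By Lemma~\ref{lem:level}, the numbers $\bar D_j$, $0<j<k$, are comparable to each other and at least $c\sqrt{n\log n}$. Hence $D_j/\bar D_j\to1$ in $L^2(\nu_m)$, and $\Lambda/\bar D_1$ is bounded in $L^2(\nu_m)$. In particular, for a suitable $c_0$, estimate~\eqref{eq:escape} applies with $\nu_m$-probability $1-o(1)$.

Let $W(\eta)=k^n\pi_N(\eta)/\bar D_1$, so that $\PP(X_N=m)=h(m)\,\nu_m(W)$. Since $W\leq2\Lambda/\bar D_1$,
\begin{equation}\label{eq:apriori}
\PP(X_N=m)\leq Ch(m)=O(1/b_N).
\end{equation}
Thus $F(m+L)-F(m-1)=O(L/b_N)=o(1)$. Now~\eqref{eq:escape} and the $L^2$ bound on $W$ give
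\begin{equation}\label{eq:L1}
\nu_m\big(|W-F(m)|\big)\to0.
\end{equation}
It follows that $F(m-1)=(1-h(m))F(m)+o(h(m))$. We iterate this relation downwards from $F((k-1)n)=1$. By Lemma~\ref{lem:h},
\[
F(m)=\prod_{j>m}(1-h(j))+o(\bar h(m))=\exp\big(-e^{-\gamma(m)}\big)+o(1).
\]
As $K$ is arbitrary, this proves convergence in law. It also shows that $F(m)$ is bounded away from $0$ on our range. So~\eqref{eq:L1} gives both~\eqref{eq:local} and the total variation statement. The local limit follows from $h(m)\sim e^{-\gamma(m)}/b_N$.

For the moments, it is enough to have uniform exponential tails. For $\gamma(m)\geq0$, inequality~\eqref{eq:apriori} gives $1-F(m)\leq C\bar h(m)\leq Ce^{-\gamma(m)/2}$. For $\gamma(m)\leq0$, the required bound is~\eqref{eq:lefttail} below, whose proof does not use the present section.
\end{proof}

\subsection{Proof of Lemma \ref{lem:escape}: escape, then mixing}

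By Lemma~\ref{lem:dual}, we must estimate $N\PP_\eta(\Esc)$. Write $\Lambda=\Lambda(\eta)$, and set
\[
\varepsilon=(\log n)^{-1/12},\qquad t_0=\varepsilon^3,\qquad T=\log^2n.
\]

\emph{Step 1: the interval $[0,t_0]$.} Let $\mathcal G$ be the event that $\|D(\xi_t)-D(\eta)\|_\infty\leq\varepsilon\Lambda$ for all $t\leq t_0$. On this interval the mean of $D(\xi_t)$ moves by at most $Ct_0\Lambda\leq\varepsilon\Lambda/2$. Lemma~\ref{lem:max} and $\Lambda^2\geq n\log n$ give
\[
\PP_\eta(\mathcal G^c)\leq C\exp\big(-c\min\{\Lambda^2/(n\varepsilon),\,\varepsilon\Lambda\}\big)=o(1/N).
\]
The process $R$ jumps at rate $N$. Its jump is $1-k$ if an empty site rings, and $+1$ otherwise. So the mean jump from the state $\xi$ is
\[
1-\frac{kn_0(\xi)}N=\frac{1+D_1(\xi)}N.
\]

For $\delta\in(0,1]$, let $R^\delta$ be a walk with the same jump times and i.i.d.\ jumps in $\{1,1-k\}$ of mean $\delta$. Let $\Pos(\cdot)$ be the event that a process is positive at all its jump times in $[0,t_0]$, and let $J$ be the number of these times. The ballot theorem for i.i.d.\ integer steps bounded above by $1$~\cite{Takacs} states that, on $\{J\geq1\}$,
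\[
\PP\big(\Pos(R^\delta)\mid J,R^\delta_{t_0}\big)=(R^\delta_{t_0})_+/J.
\]
We have $J\geq Nt_0/2$ except with probability $o(1/N)$. Given $J$, the ratio $R^\delta_{t_0}/(\delta J)$ has mean $1$ and variance at most $k^2/(\delta^2J)$. If $\delta\geq c\sqrt{(\log n)/n}$, then $\delta^2Nt_0\to\infty$. So, uniformly in such $\delta$,
\begin{equation}\label{eq:ballot}
\PP\big(\Pos(R^\delta)\big)\sim\delta,\qquad\PP\big(\Pos(R^\delta),\ R^\delta_{t_0}\geq\delta Nt_0/4\big)\sim\delta.
\end{equation}

Couple the jumps through common uniform variables. On $\mathcal G$ we then have $R\leq R^\delta$ up to time $t_0$, for $\delta=\min\{1,(1+2\varepsilon)\Lambda/N\}$. With~\eqref{eq:ballot}, this proves the first assertion.

Assume now that $\min_{0<j<k}D_j(\eta)\geq c_0\Lambda$. On $\mathcal G$ we have $R^{\delta_-}\leq R\leq R^{\delta_+}$ up to time $t_0$, where
\[
\delta_\pm=\min\{1,(D_1(\eta)\pm2\varepsilon\Lambda)/N\}\sim D_1(\eta)/N.
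\]
Let $y=t_0D_1(\eta)/5$ and $\mathcal A=\mathcal G\cap\Pos(R)\cap\{R_{t_0}\geq y\}$. By~\eqref{eq:ballot},
\begin{equation}\label{eq:A}
\PP_\eta(\mathcal A)\sim\PP_\eta(\Pos(R))\sim D_1(\eta)/N.
\end{equation}

\emph{Step 2: the interval $[t_0,T]$.} Condition on the history up to time $t_0$, on the event $\mathcal A$. The configuration $\eta'=\xi_{t_0}$ has $D_j(\eta')\geq0$ for all $j$. Hence
\[
\EE_{\eta'}|\xi_t|=|\eta'|-\sum_{j=1}^{k-1}\PP\big(\mathrm{Poisson}(t)\equiv j\big)\,D_j(\eta')\leq|\eta'|.
\]
For $R$ to become nonpositive, $|\xi_t|$ must therefore exceed its conditional mean by at least $y$. By~\eqref{eq:sumD} and Lemma~\ref{lem:max}, applied on unit intervals, this happens before time $T$ with conditional probability at most
\[
CTe^{-cy^2/n}\leq CTe^{-c'\sqrt{\log n}}=o(1),
\]
where $c'>0$ depends on $k$ and $c_0$.

\emph{Step 3: after time $T$.} Let
\[
\mathcal B(m)=\{|\xi_t|\leq m+\Pi_t-\Pi_T\text{ for all }t\geq T\}.
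\]
Given the history up to $t_0$, the law of $\xi_T$ is within $Cne^{-cT}=o(1)$ of $\nu$ in total variation. By Lemma~\ref{lem:dual}, the conditional probability of $\mathcal B(m)$ is $F(m)+o(1)$.

On $\mathcal B(|\eta|-1)$ we have $R_t>0$ for all $t\geq T$. With Step 2, this gives
\[
\PP_\eta(\Esc)\geq\PP_\eta(\mathcal A)\big(F(|\eta|-1)-o(1)\big).
\]
Conversely, $\Esc\cap\{\Pi_T\leq L\}\subset\mathcal B(|\eta|+L)$ and $\PP(\Pi_T>L)=o(1/N)$. So
\[
\PP_\eta(\Esc)\leq\PP_\eta(\mathcal A)\big(F(|\eta|+L)+o(1)\big)+\PP_\eta(\Pos(R)\setminus\mathcal A)+o(1/N).
\]
Together with~\eqref{eq:A}, these two bounds prove~\eqref{eq:escape}. \qed

\section{Proof of Theorem \ref{thm:below}: below the window}\label{sec:below}

Let $\mathcal L$ be the generator of $(\xi_t)$, let $\|\cdot\|$ be the norm of $L^2(\nu)$, and let
\[
\cE(g)=-\nu(g\,\mathcal Lg)=\frac12\sum_x\|g(\cdot-\one_x)-g\|^2,
\]
with subtraction modulo $k$. The Poincar\'e and logarithmic Sobolev inequalities tensorise~\cite{DSC}. So, with $C$ independent of $n$,
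\begin{equation}\label{eq:LS}
\Var_\nu g\leq C\cE(g),\qquad\Ent(g^2):=\nu\big(g^2\log(g^2/\|g\|^2)\big)\leq C\cE(g).
\end{equation}
The second inequality implies that relative entropy with respect to $\nu$ contracts by a factor $e^{-ct}$ in time $t$, even without reversibility~\cite{DSC}.

For $j\geq0$, let $\lambda_j$ be the minimum of $\cE(g)$ over the functions with $\|g\|=1$ that vanish on $\{|\eta|>j\}$. Let $\phi_j\geq0$ be a minimiser. The sequence $(\lambda_j)$ is nonincreasing, and for $j\geq(k-1)n$ we have $\lambda_j=0$ and $\phi_j=1$. Put
\[
\Psi(m)=\sum_{j\geq m}\log(1+\lambda_j).
\]
If $k=2$, then $\mathcal L$ is self-adjoint, and $\phi_j$ depends only on $|\eta|$ by the Perron--Frobenius theorem. Writing $-\mathcal L$ in the basis of normalised indicators of the level sets shows that $\lambda_j$ is the eigenvalue in Theorem~\ref{thm:below}(ii).

\begin{lemma}\label{lem:lambda}
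Let $z=z(j)$. If $z\leq0$, then $\lambda_j\asymp1+z^2$. If $0\leq z\leq\log n$, then $\lambda_j\asymp(1+z)e^{-z^2/2}$. Consequently, for $0\leq m\leq a_N$, the sum $\Psi(m)$ has the order of the right-hand side of~\eqref{eq:below}, and in particular $\Psi(m)\geq c$.
\end{lemma}

\begin{lemma}\label{lem:Psi}
For $0\leq m\leq a_N$, we have $\Psi(m)\leq-\log F(m)\leq C\Psi(m)$.
\end{lemma}

\begin{lemma}\label{lem:two}
If $k=2$ and $0\leq m<n$, then $-\log F(m)\leq\Psi(m)+C\lambda_m+C\sqrt{\lambda_m\Psi(m)}$.
\end{lemma}

Lemma~\ref{lem:lambda} gives $\lambda_j\geq c/b_N$ for $j\leq a_N$. With Lemma~\ref{lem:Psi}, this yields the bound used in Section~\ref{sec:window}:
\begin{equation}\label{eq:lefttail}
F(m)\leq e^{-c|\gamma(m)|}\qquad\text{for }m\leq a_N.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:below}]
The first two lemmas give~\eqref{eq:below}. Lemma~\ref{lem:lambda} also shows that $\lambda_m/\Psi(m)\leq C/\log N$ for $0\leq m\leq a_N$. So (ii) follows from Lemmas~\ref{lem:Psi} and~\ref{lem:two}.

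For (i), let $\ell=\lfloor\mu n\rfloor-m$. Since $\lambda_j\geq c(\mu n-j)^2/n$ for $j\leq\mu n$, and $n^\ell/\ell!\leq e^n$,
\[
F(m)\leq\prod_{i=1}^\ell\frac n{ci^2}\leq n^{-\ell}c^{-\ell}e^{2n}.
\]

For the converse, Lemma~\ref{lem:dual} gives $\pi_N\leq N\nu$. So, with $\pi_N$-probability at least $1/2$, all the $n_i(\eta)$ are within $\sqrt{n\log n}$ of $n/k$. Add an active particle to such an $\eta$. For $i=k-1,\dots,1$ in turn, require $k-i$ rounds of jumps, each of which hits every site of initial height $i$ exactly once. This has probability $\prod_{i\geq1}(n_i!/N^{n_i})^{k-i}\geq e^{-CN}$.

The sleeping mass decreases during the first round. Afterwards it is at most
\[
|\eta|-(k-1)n_{k-1}+(k-2)\max_in_i\leq|\eta|.
\]
So an active particle is always available, and at the end all $|\eta|+1$ particles are active. Require the next $(|\eta|+1-m)_+$ jumps to go to the sink. Since $|\eta|\leq\mu n+k^2\sqrt{n\log n}$, stationarity gives $F(m)\geq N^{-(\mu n-m)}e^{-CN}$.
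\end{proof}

\subsection{Proof of Lemma \ref{lem:lambda}: Dirichlet eigenvalues}

We use Cram\'er's moderate deviation theorem~\cite[Section XVI.7]{Feller} in the form
\[
\nu\big(|\eta|>\mu n+z\sigma\sqrt n\big)\asymp\frac{e^{-z^2/2}}{1+z}\qquad\text{for }0\leq z\leq\log n.
\]

\emph{Lower bounds.} Let $Z=|\eta|-\mu n$. Hoeffding's inequality gives $\nu(e^{cZ^2/n})\leq2$. The entropy inequality $\nu(f^2Y)\leq\Ent(f^2)+\|f\|^2\log\nu(e^Y)$ and~\eqref{eq:LS} then yield
\[
\nu(Z^2f^2)\leq Cn\big(\cE(f)+\|f\|^2\big)\qquad\text{for all }f.
\]
For $z\leq0$, the choice $f=\phi_j$ gives $1+\lambda_j\geq cz^2$.

For $1\leq z\leq\log n$, take $f=\phi_j-\nu(\phi_j)$. It equals $-\nu(\phi_j)$ on $\{|\eta|>j\}$, and $\|f\|^2\leq C\lambda_j$. We get $\nu(\phi_j)^2z^2\nu(|\eta|>j)\leq C\lambda_j$. Since $\nu(\phi_j)^2\geq1-C\lambda_j$, it follows that $\lambda_j\geq cze^{-z^2/2}$. By monotonicity, $\lambda_j\geq c$ for $z\leq1$. This gives all the lower bounds.

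\emph{Upper bounds.} For $2\leq z\leq\log n$, take $g=\min\{1,z(j-|\eta|)_+/(\sigma\sqrt n)\}$. Then $\|g\|^2\geq1/2$ and
\[
\cE(g)\leq Cz^2\,\nu\big(|\eta|\geq j-\sigma\sqrt n/z-k\big)\leq Cze^{-z^2/2}.
\]
For $j<\mu n/2$, the indicator of the empty configuration gives $\lambda_j\leq n\leq Cz^2$.

For $\mu n/2\leq j\leq\mu n$, choose the probability density $\psi^2\propto e^{-\theta|\eta|}$ under which $|\eta|$ has mean $j-\sqrt n$. Then $0\leq\theta\leq C(1+|z|)/\sqrt n\leq C$. Let $g=\psi\cdot(j-|\eta|)_+$. Jensen's inequality gives $\|g\|^2\geq n$. Changing one coordinate changes $g$ by at most $C(\psi+\theta g)$. So $\cE(g)\leq Cn(1+\theta^2\|g\|^2)$, and $\lambda_j\leq C(1+z^2)$. The range $0\leq z\leq2$ follows by monotonicity.

Summing these estimates gives the order of $\Psi(m)$. By monotonicity, the terms with $z(j)>\log n$ contribute $o(1)$ in total. \qed

\subsection{Proof of Lemma \ref{lem:Psi}: staying below the boundary}

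\emph{Lower bound on $-\log F$.} Let $T$ be an independent exponential time of mean $1$, and let
\[
U_jf(\eta)=\EE_\eta\big[f(\xi_T);\ |\xi_t|\leq j\text{ for all }t\leq T\big].
\]
The function $g=U_jf$ vanishes on $\{|\eta|>j\}$ and solves $g-\mathcal Lg=f$ elsewhere. Thus $(1+\lambda_j)\|g\|^2\leq\nu(fg)$, so $\|U_j\|\leq1/(1+\lambda_j)$. By Lemma~\ref{lem:dual},
\[
F(m)=\nu(U_mU_{m+1}\cdots U_{M-1}1)\leq e^{-\Psi(m)}.
\]

\emph{Upper bound on $-\log F$.} We use the standard inequality
\begin{equation}\label{eq:KL}
\mathbb Q(\mathcal S)\log\frac1{\PP_\nu(\mathcal S)}\leq\mathrm{KL}(\mathbb Q\,|\,\PP_\nu)+\log2,
\end{equation}
where $\mathrm{KL}$ is the relative entropy. It is enough to build a law $\mathbb Q$, of entropy at most $C\Psi(m)$, under which $|\xi_t|\leq m+\Pi_t$ for all $t$ with probability at least $1/2$. We do so by changing the initial law and the rates. Changing a rate from $1$ to $\alpha$ costs entropy $\alpha\log\alpha-\alpha+1\leq(1-\alpha)^2$ per unit time.

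In \emph{regime $j$}, the site $x$ rings at rate $\phi_{j,x}(\eta)^2/\phi_j(\eta)^2$. Here $\phi_{j,x}(\eta)$ is the minimum of $\phi_j$ over the $k$ configurations that agree with $\eta$ outside $x$. Under $\phi_j^2\nu$, the flux is constant along each such cycle of $k$ configurations. So this measure is stationary, and the walk stays in its support, which lies in $\{|\eta|\leq j\}$. At stationarity, the cost per unit time is at most
\[
4\sum_x\|\phi_j-\phi_{j,x}\|^2\leq C\cE(\phi_j)=C\lambda_j.
\]
Moreover, $\|\phi_j-1\|^2\leq2\Var_\nu\phi_j$, so~\eqref{eq:LS} gives
\begin{equation}\label{eq:close}
\nu(|\phi_j^2-1|)\leq C\sqrt{\lambda_j}.
\end{equation}
Let $K$ be a large constant depending only on $k$.

\emph{Case 1: $z(m)\geq K$.} Let $j_0=m$, and let $j_{i+1}$ be the least $j>j_i$ with $\lambda_j\leq\lambda_{j_i}/2$. Start from $\nu$, and use regime $j_i$ while $j_i\leq m+\Pi_t<j_{i+1}$.

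When regime $j_i$ begins, declare a \emph{failure} with probability $(1-\phi_{j_i}^2/\phi_{j_{i-1}}^2)_+$, evaluated at the current state. Here $\phi_{j_{-1}}^2$ stands for the initial density, and the decision uses auxiliary variables with the same law under $\mathbb Q$ and $\PP_\nu$. After a failure, use the original rates for ever.

Given $\Pi$, the density of $\xi_t$ on the event of no failure is at most $\phi_{j_i}^2$ during regime $j_i$, by induction. By~\eqref{eq:close}, the probability of a failure is at most
\[
C\sum_i\sqrt{\lambda_{j_i}}\leq C\sqrt{\lambda_m}\leq\frac14
\]
if $K$ is large. Without failure, the walk stays below the boundary. The total cost is at most
\[
C\sum_i(j_{i+1}-j_i)\lambda_{j_i}\leq C\sum_{j\geq m}\lambda_j\leq C\Psi(m).
\]
This construction does not use the assumption $m\leq a_N$.

\emph{Case 2: $z(m)<K$.} Let $\omega=1+\min(z(m),0)^2$, so that $\lambda_m\leq C\omega$, and let $m'=\lceil\mu n+K\sigma\sqrt{n\omega}\rceil$. We use three phases.

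First, start from $\phi_m^2\nu$, at cost $\Ent(\phi_m^2)\leq C\omega$. Use regime $m$, with the sink ringing at rate $\omega$, until $m+\Pi_t=m'$. This takes mean time $(m'-m)/\omega$. So the phase costs at most $CK\sqrt{n\omega}\log(2\omega)$, which is $O(\Psi(m))$ by Lemma~\ref{lem:lambda}. At its end the walk still has law $\phi_m^2\nu$.

Second, run the original dynamics for time $K\omega$. Under $\PP_\nu$, Lemma~\ref{lem:max} and~\eqref{eq:sumD} bound the probability that $|\xi_t|$ exceeds $m'$ during such a period by $CK\omega e^{-cK^2\omega}$. (This probability is zero if $m'\geq(k-1)n$.) By~\eqref{eq:KL}, the same event has probability at most $1/8$ from $\phi_m^2\nu$, if $K$ is large. The final law has relative entropy at most $C\omega e^{-cK\omega}$. By Pinsker's inequality, it is within $1/8$ of $\nu$ in total variation.

Third, apply the construction of Case 1 from level $m'$, counting only the later rings of the sink and taking for $\phi_{j_{-1}}^2$ the current density. This costs at most $C\Psi(m')\leq C\Psi(m)$, and fails with probability at most $1/4+1/8$. Altogether, the walk stays below the boundary with probability at least $1/2$. \qed

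\subsection{Proof of Lemma \ref{lem:two}: threshold two}

Jensen's inequality under $\phi_j^2\nu$ and~\eqref{eq:LS} give $\nu(\phi_j)^2\geq e^{-\Ent(\phi_j^2)}\geq e^{-C\lambda_j}$. Since the walk is reversible, the spectral theorem gives
\[
\PP_\nu\big(|\xi_t|\leq j\text{ for all }t\leq T\big)\geq\nu(\phi_j)^2e^{-\lambda_jT}\geq e^{-\lambda_j(C+T)}.
\]
Observed at finitely many times, the stationary walk is a product of ferromagnetic Ising chains. By the FKG inequality~\cite{FKG} and right-continuity, upper constraints on $|\xi_t|$ over different time intervals are positively correlated.

Fix an integer $\ell\geq1$, and let $j_i=m+i\ell$. Given $\Pi$, require $|\xi_t|\leq j_i$ while $j_i\leq m+\Pi_t<j_{i+1}$. These periods are independent sums of $\ell$ exponential variables. Hence, by Lemma~\ref{lem:dual},
\[
F(m)\geq\prod_{i\geq0}e^{-C\lambda_{j_i}}(1+\lambda_{j_i})^{-\ell}.
\]
Let $\theta=\lambda_m/\log(1+\lambda_m)\geq1$. By monotonicity, $\lambda_j\leq\theta\log(1+\lambda_j)$ for $j\geq m$, and $\sum_{i\geq1}\log(1+\lambda_{j_i})\leq\Psi(m)/\ell$. Therefore
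\[
-\log F(m)\leq(C\theta+\ell)\Big(\frac{\lambda_m}\theta+\frac{\Psi(m)}\ell\Big).
\]
The choice $\ell=\lceil\theta\sqrt{\Psi(m)/\lambda_m}\,\rceil$ completes the proof. \qed

\appendix
\section{Appendix: proofs of Lemmas \ref{lem:level} and \ref{lem:h}}

Convolution preserves log-concavity of sequences. So $p_n$ is log-concave, and it is symmetric about $\mu n$.

\begin{proof}[Proof of Lemma \ref{lem:level}]
We have
\[
\nu_m(\eta(x)=i)=\frac{p_{n-1}(m-i)}{k\,p_n(m)}.
\]
Taking $i=0$ gives $\bar D_1p_n(m)=h(m)$. Since $m-i\geq\mu(n-1)$, this probability is nondecreasing in $i$. So $j\mapsto\bar D_j$ is concave on $\{0,\dots,k\}$. It vanishes at both ends, and its sum is $k(m-\mu n)$ by~\eqref{eq:sumD}. Its maximum thus lies between $m-\mu n$ and $k(m-\mu n)$, and each interior term is at least $1/k$ times the maximum.

For $x\neq y$, the probability $\nu_m(\eta(x)=i,\eta(y)=i')$ is proportional to $p_{n-2}(m-i-i')$. By log-concavity, the law of $\eta(y)$ given $\eta(x)=i$ is stochastically decreasing in $i$. So the indicators of $\{\eta(x)<j\}$ and $\{\eta(y)<j\}$ have nonpositive covariance, which gives the variance bound.
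\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:h}]
The characteristic function $\chi$ of one height satisfies $|\chi(\theta)|\leq e^{-c\theta^2}$ on $[-\pi,\pi]$. Near $0$,
\[
\chi(\theta)=\exp\big(\mathrm i\mu\theta-\sigma^2\theta^2/2+O(\theta^4)\big),\qquad\chi^n-\chi^{n-1}=\chi^n\cdot\big(\mathrm i\mu\theta+O(\theta^2)\big).
\]
Let $\varphi$ be the standard Gaussian density and $z=z(m)$. Since $\int e^{-cn\theta^2}(\theta^2+n\theta^4)\,d\theta=O(n^{-3/2})$, Fourier inversion gives, uniformly in $m$,
\[
p_n(m)=\frac{\varphi(z)}{\sigma\sqrt n}+O(n^{-3/2}),\qquad h(m)=\frac\mu{\sigma^2}\,z\varphi(z)+O(n^{-1/2}).
\]
For bounded $\gamma$, the definitions of $a_N$ and $b_N$ give $z\sim\sqrt{\log n}$ and $\varphi(z)\sim\sigma e^{-\gamma}/(\mu\sqrt n)$. As $n^{-1/2}=o(1/b_N)$, we get $h(m)\sim e^{-\gamma}/b_N$. The bound $h(m)=O(1/b_N)$ for $\gamma\geq-K$ follows because $z\varphi(z)$ decreases for $z\geq1$.

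Next, conditioning on the last of the $n$ heights gives
\[
\bar h(m)=n\sum_{i=0}^{k-2}\frac{k-1-i}k\,p_{n-1}(m-i).
\]
The weights sum to $\mu$, and $p_{n-1}(m-i)\sim e^{-\gamma}/(\mu n)$ for bounded $\gamma$. So $\bar h(m)\sim e^{-\gamma}$ for bounded $\gamma$.

This formula also shows that $\bar h$ is log-concave. Its values near $\gamma=1$ and $\gamma=0$ have ratio $e^{-1}+o(1)$, so $\bar h(m)\leq Ce^{-\gamma/2}$ for $\gamma\geq1$. This tail bound makes the estimate $\bar h(m)=e^{-\gamma}+o(1)$ uniform over $\gamma\geq-K$.
\end{proof}

\end{document}
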